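\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Almost sure convergence on chaoses without hypercontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F15; Secondary: 60G15, 60H05.}
\keywords{Wiener chaos, maximal inequality, rotation invariance, homogeneous sums.}

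\begin{abstract}
Poly and Zheng proved that when a sequence in a finite sum of Gaussian Wiener chaoses converges almost surely, so does each of its components. We give a proof of about one page that starts from the definition of the chaoses. Its key step is that the top coefficient of a product of two trigonometric polynomials is the product of their top coefficients. It uses no hypercontractivity, no Ornstein--Uhlenbeck semigroup and no decoupling inequality. The same step replaces hypercontractivity in the companion result for homogeneous sums.
\end{abstract}

\maketitle

\section{Introduction}

If the sum of two orthogonal random variables tends to zero in $L^2$, so does each summand. Is the same true of almost sure convergence? Take events $A_n$ with $\PP(A_n)=1/n$ and two symmetric random signs $\sigma,\sigma'$, all independent, and put
\[
U_n=n^{-1/2}\sigma+\sigma'\mathbf 1_{A_n},\qquad V_n=n^{-1/2}\sigma-\sigma'\mathbf 1_{A_n}.
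\]
These variables are centered and uniformly bounded, $\E[U_nV_n]=0$, and $U_n+V_n\to0$ everywhere. Yet $\limsup_n|U_n|=1$ almost surely, by the Borel--Cantelli lemma. So the answer is no. Poly and Zheng \cite{PZ} made this point with a different example, and then showed that the answer becomes yes on Wiener space.

Let $W$ be an isonormal Gaussian process. Write $\cH_p$ for its $p$th Wiener chaos, $J_p$ for the orthogonal projection onto $\cH_p$, and $\cP_q=\cH_0\oplus\dots\oplus\cH_q$. The definitions are recalled in Section~\ref{sec:gauss}.

\begin{thm}[{Poly and Zheng \cite[Theorem 1.1]{PZ}}]\label{thm:main}
Let $q\ge0$ be an integer, and suppose that $F_n\in\cP_q$ and $F_n\to F$ almost surely. Then $F\in\cP_q$, and $J_pF_n\to J_pF$ almost surely for every $p\in\{0,\dots,q\}$.
\end{thm}

The purpose of this note is to give a simpler proof of this theorem.

The chaos decomposition goes back to Wiener and It\^o; see \cite{Janson} for an account. The proof in \cite{PZ} draws on the hypercontractivity of the Ornstein--Uhlenbeck semigroup, through the consequence that a sequence in $\cP_q$ that converges in law is bounded in every $L^r$, $r<\infty$ \cite[Lemma 2.4]{NP}. That fact is applied once to identify the limit. It is applied again, conditionally on $W$, to the same functionals of a correlated copy of $W$. Mehler's formula and the inversion of a Vandermonde system then separate the components. Adamczak \cite{Ada} later treated homogeneous sums and Poisson chaoses by another method, based on the decoupling inequalities of de la Pe\~na and Montgomery-Smith. He also answered the two open questions of \cite{PZ} in the negative, and Pratelli and Rigo \cite{PR} sharpened the counterexamples.

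Our strategy is to prove directly that, for any finitely many $G_n\in\cP_q$,
\begin{equation}\label{eq:top}
\Big\|\max_n|J_qG_n|\Big\|_2\le 2^q\,\Big\|\max_n|G_n|\Big\|_1 .
\end{equation}
This one inequality both isolates a component and gains integrability, so it does the work of Mehler's formula and of hypercontractivity at once. To obtain it, rotate a pair $(X,Y)$ of independent standard Gaussian vectors by an angle $\theta$. If $g$ is a polynomial of degree $q$ with leading form $h$, the top Fourier coefficient of $\theta\mapsto g(X_\theta)g(Y_\theta)$ is a constant times the \emph{square} of $h(X+iY)$, and the average of $h(X+iY)$ over $Y$ is $J_q\,g(X)$. But the two factors $g(X_\theta)$ and $g(Y_\theta)$ are independent, so their product is controlled by \emph{first} moments. Theorem~\ref{thm:main} follows from \eqref{eq:top} and the Cauchy criterion. Apart from the definition of the chaoses, the only facts about Gaussian variables that we need are rotation invariance and the formula for their characteristic function.

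Several ingredients are borrowed. Inequalities such as \eqref{eq:top}, with other constants, belong to the classical theory of vector-valued chaos \cite{Borell,AG,KW}, although we use nothing from that theory. Rotating two independent Gaussian vectors is the device of Fernique \cite{Fernique} and of Maurey and Pisier \cite{Pisier}. The closest argument we know is that of Eskenazis and Ivanisvili \cite[Section 2]{EI}. They view $g(X_\theta)$ as a trigonometric polynomial and average over $Y$ to prove Bernstein--Markov inequalities, with the same norm on both sides. The Cauchy--Schwarz step in \eqref{eq:absorb} below is the Paley--Zygmund argument, and maxima over finite blocks are used for the present problem in \cite{Ada}. The step we have not found in the literature is to multiply the two independent polynomials and read off the top coefficient.

That step also applies outside the Gaussian setting. For a sequence $\X=(X_j)_{j\ge1}$ of independent centered random variables with unit variance, let $\cQ_p$ be the closed span in $L^2$ of the orthonormal products $X_{j_1}\cdots X_{j_p}$, $j_1<\dots<j_p$, and let $\cQ_0=\R$. The elements of $\cQ_p$ are the homogeneous sums of order $p$.

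\begin{thm}\label{thm:sums}
Assume that $c:=\inf_j\E|X_j|>0$. For $1\le n\le\infty$, let $F_n=\sum_{p=0}^qF_{n,p}$ with $F_{n,p}\in\cQ_p$. If $F_n\to F_\infty$ almost surely, then $F_{n,p}\to F_{\infty,p}$ almost surely for every $p$.
\end{thm}

This contains \cite[Theorem 1.3]{PZ}, which assumes $\sup_j\E|X_j|^{2+\delta}<\infty$ for some $\delta>0$, because H\"older's inequality gives $1\le(\E|X_j|)^{\delta}\,\E|X_j|^{2+\delta}$. We claim no novelty for the statement, as general criteria are given in \cite{Ada}.

Section~\ref{sec:gauss} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:sums} is a supplement that proves Theorem~\ref{thm:sums}.

\section{Almost sure convergence of Gaussian chaos components}\label{sec:gauss}

Let $(e_j)$ be an orthonormal basis of the real separable Hilbert space that indexes $W$, so that the $X_j=W(e_j)$ are independent standard Gaussian variables. The Hermite polynomials are given by the classical formula
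\begin{equation}\label{eq:hermite}
H_k(x)=\E\big[(x+i\xi)^k\big],\qquad \xi\sim N(0,1);
\end{equation}
indeed both sides have exponential generating function $e^{tx-t^2/2}$. The chaos $\cH_p$ is the closed span in $L^2$ of the products $\prod_jH_{\alpha_j}(X_j)$ with $\sum_j\alpha_j=p$, and these spaces are mutually orthogonal. Since $H_k$ is monic of degree $k$, the space $\cP_q$ is the closure of the polynomials of degree at most $q$ in finitely many $X_j$.

We begin with a deterministic identity.

\begin{lemma}\label{lem:identity}
Let $g$ be a polynomial on $\R^d$ of degree at most $q$, and let $h$ be its homogeneous part of degree $q$. For $z\in\CC^d$, write $e^{i\theta}z=x_\theta+iy_\theta$ with $x_\theta,y_\theta\in\R^d$. Then
\begin{equation}\label{eq:identity}
h(z)^2=\frac{(4i)^q}{2\pi}\int_0^{2\pi}g(x_\theta)\,g(y_\theta)\,e^{-2iq\theta}\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
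We have $x_\theta=(e^{i\theta}z+e^{-i\theta}\bar z)/2$ and $y_\theta=(e^{i\theta}z-e^{-i\theta}\bar z)/(2i)$. So $g(x_\theta)$ and $g(y_\theta)$ are trigonometric polynomials of degree at most $q$, in which $e^{iq\theta}$ has coefficients $2^{-q}h(z)$ and $(2i)^{-q}h(z)$ respectively. The coefficient of $e^{2iq\theta}$ in their product is therefore $(4i)^{-q}h(z)^2$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $(G_n)$ be a finite family in $\cP_q$, and let $M=\max_n|G_n|$. Then \eqref{eq:top} holds. Consequently, for a constant $C_q$ depending only on $q$,
\begin{equation}\label{eq:all}
\sum_{p=0}^q\Big\|\max_n|J_pG_n|\Big\|_2\le C_q\,\E M .
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:top} are continuous in the $G_n$ for the $L^2$ norm. So we may assume that $G_n=g_n(X)$, where $X=(X_1,\dots,X_d)$ and $g_n$ is a polynomial of degree at most $q$. Let $h_n$ be the homogeneous part of $g_n$ of degree $q$, let $Y$ be an independent copy of $X$, and put $Z=X+iY$.

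The projection $J_q$ kills monomials of degree less than $q$. Hence it sends a monomial $\prod_jX_j^{\alpha_j}$ of degree $q$ to $\prod_jH_{\alpha_j}(X_j)$, which equals $\E[\prod_jZ_j^{\alpha_j}\mid X]$ by \eqref{eq:hermite}. Thus $J_qG_n=\E[h_n(Z)\mid X]$.

For each $\theta$, the real and imaginary parts $X_\theta,Y_\theta$ of $e^{i\theta}Z$ are two independent copies of $X$, by rotation invariance. Jensen's inequality and \eqref{eq:identity} now give
\[
\E\max_n|J_qG_n|^2\le\E\max_n|h_n(Z)|^2
\le\frac{4^q}{2\pi}\int_0^{2\pi}\E\Big[\max_n|g_n(X_\theta)|\cdot\max_n|g_n(Y_\theta)|\Big]d\theta
=4^q(\E M)^2 ,
\]
which is \eqref{eq:top}.

Finally, \eqref{eq:all} follows by induction on $q$, starting from $C_0=1$. The variables $G_n-J_qG_n$ lie in $\cP_{q-1}$, have the same components of order $p<q$ as the $G_n$, and satisfy $\E\max_n|G_n-J_qG_n|\le(1+2^q)\E M$ by \eqref{eq:top}. So we can take $C_q=2^q+(1+2^q)C_{q-1}$.
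\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eps>0$. Since $(F_n)$ converges almost surely, for all large $N$ we have
\[
\PP\Big(\sup_{m,n\ge N}|F_n-F_m|>\eps\Big)\le(2C_q)^{-2}.
\]
Apply Lemma~\ref{lem:max} to the finite family $(F_n-F_m)_{N\le m,n\le K}$, and call $A$ the left side of \eqref{eq:all}. Then $\|M\|_2\le A<\infty$ by the triangle inequality, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:absorb}
A\le C_q\,\E M\le C_q\big(\eps+\|M\|_2\,\PP(M>\eps)^{1/2}\big)\le C_q\eps+A/2 .
\end{equation}
So $A\le2C_q\eps$. Letting $K\to\infty$, we find by monotone convergence that
\[
\Delta_{p,N}:=\sup_{m,n\ge N}|J_pF_n-J_pF_m|
\]
satisfies $\|\Delta_{p,N}\|_2\le2C_q\eps$ for all large $N$. Hence $\Delta_{p,N}\to0$ in $L^2$, and also almost surely because it is nonincreasing in $N$. Thus $J_pF_n$ converges, almost surely and in $L^2$, to an element $F^{(p)}$ of the closed subspace $\cH_p$. Summing over $p$ gives $F=\sum_{p=0}^qF^{(p)}$ almost surely. Therefore $F\in\cP_q$ and $F^{(p)}=J_pF$.
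\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. As a by-product, it gives an explicit comparison of moments on a single chaos.

\begin{cor}\label{cor:moments}
Every $G\in\cH_q$ satisfies $\|G\|_2\le2^{q/2}\|G\|_1$.
\end{cor}

\begin{proof}
By density, assume that $G=g(X)$ is a polynomial, and keep the notation of Lemma~\ref{lem:max}. The monomials $\prod_jZ_j^{\alpha_j}$ of degree $q$ are orthogonal with squared norms $2^q\prod_j\alpha_j!$, while the products $\prod_jH_{\alpha_j}(X_j)$ are orthogonal with squared norms $\prod_j\alpha_j!$. Hence $2^q\|G\|_2^2=\E|h(Z)|^2$, and we showed that this is at most $4^q\|G\|_1^2$.
\end{proof}

\begin{rem}
For comparison, complex hypercontractivity gives the constant $e^{q/2}$ for Rademacher chaos \cite{IT}, and so for Gaussian chaos by the central limit theorem.
\end{rem}

\section{Almost sure convergence of homogeneous sums in independent variables}\label{sec:sums}

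Let $\X$ and $c$ be as in Theorem~\ref{thm:sums}. A polynomial is called multi-affine if it has degree at most one in each variable. The next lemma takes the place of the hypercontractive estimate used in \cite{PZ}. Inequalities of this kind are classical (see \cite{KW}). We derive it from \eqref{eq:identity} with the help of another classical tool, a Riesz product.

\begin{lemma}\label{lem:sums}
Let $X=(X_1,\dots,X_d)$, and let $g$ be a multi-affine polynomial on $\R^d$ of degree at most $q$. Then $\|g(X)\|_2\le K_{q,c}\|g(X)\|_1$, where $K_{q,c}$ depends only on $q$ and $c$.
\end{lemma}

\begin{proof}
Put $r=c/2$ and $\phi_j=(\sgn X_j-\E\sgn X_j)/\E|X_j|$. Then $|\phi_j|\le1/r$, $\E\phi_j=0$ and $\E[X_j\phi_j]=1$. For $u\in[-r,r]^d$, the product $R(u)=\prod_j(1+u_j\phi_j)$ is nonnegative, and $g(u)=\E[g(X)R(u)]$, as one checks on monomials. Hence
\[
|g(u)|\le m(u):=\E\big[|g(X)|\,R(u)\big].
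\]
The function $m$ is a multi-affine polynomial with $m(0)=\|g(X)\|_1$.

Let $Z=U+iV\in\CC^d$ have independent coordinates, each uniform on the circle of radius $r$ about $0$. Let $h$ be the homogeneous part of $g$ of degree $q$. Orthogonality of the monomials, \eqref{eq:identity} and the rotation invariance of $Z$ give
\[
r^{2q}\|h(X)\|_2^2=\E|h(Z)|^2\le4^q\,\E[m(U)m(V)]=4^q\,m(0)^2 .
\]
The last equality holds because $\E U_j=\E V_j=\E[U_jV_j]=0$, so that every nonconstant term in the expansion of $m(U)m(V)$ has mean zero. Thus $\|h(X)\|_2\le(4/c)^q\|g(X)\|_1$. Now pass to $g-h$ and use induction on $q$, as in Lemma~\ref{lem:max}.
\end{proof}

The rest is the resampling argument of Poly and Zheng \cite[Section 3.1]{PZ}.

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Subtracting $F_{\infty,p}$ from $F_{n,p}$, we may assume that every $F_{\infty,p}$ is zero. We may also replace each $F_{n,p}$ by a finite homogeneous sum within $2^{-n}$ of it in $L^2$, since the errors tend to zero almost surely. Then $F_n=g_n(\X)$, where $g_n$ is a multi-affine polynomial of degree at most $q$ in finitely many variables.

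Take a copy $\X'$ of $\X$ and symmetric random signs $\sigma_j$, with $\X,\X',\sigma_1,\sigma_2,\dots$ independent, and put
\[
Y_j=\tfrac12(1+\sigma_j)X_j+\tfrac12(1-\sigma_j)X_j' .
\]
The sequence $\mathbb Y=(Y_j)$ has the law of $\X$, so $G_n:=g_n(\mathbb Y)\to0$ almost surely. By Fubini's theorem this remains true for almost every fixed value of $\X$. Fix such a value. Then $G_n$ is a multi-affine polynomial of degree at most $2q$ in the variables $\sigma_j,X_j'$, and its mean is $g_n(\X/2)$. These variables satisfy the hypotheses of Lemma~\ref{lem:sums} with the same $c$, since $c\le1$. So, with norms and probabilities taken over $(\sigma_j,X_j')_j$, for every $\eps>0$,
\[
\|G_n\|_2\le K_{2q,c}\big(\eps+\|G_n\|_2\,\PP(|G_n|>\eps)^{1/2}\big).
\]
It follows that $\|G_n\|_2\to0$, and hence that the mean of $G_n$ tends to zero.

We have shown that $g_n(\X)\to0$ almost surely implies $g_n(\X/2)\to0$ almost surely. By iteration,
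\[
g_n(2^{-k}\X)=\sum_{p=0}^q2^{-kp}F_{n,p}\longrightarrow0\quad\text{almost surely, for }k=0,\dots,q.
\]
The Vandermonde matrix $(2^{-kp})_{0\le k,p\le q}$ is invertible, so each $F_{n,p}$ tends to zero almost surely.
\end{proof}

\begin{rem}
The remaining convergence theorem of Poly and Zheng \cite[Theorem 1.4]{PZ} concerns multi-affine polynomials in a fixed finite set $X_1,\dots,X_d$ of independent nonconstant variables. Linear algebra suffices there. A multi-affine polynomial that vanishes almost surely vanishes on the support of $(X_1,\dots,X_d)$. That support contains a product of two-point sets, so the polynomial is zero. The monomials are therefore a basis of a finite-dimensional space of random variables, and on such a space convergence in probability is convergence of the coefficients.
\end{rem}

\end{document}
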